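# Dirichlet heat kernels of diffusions with jumps in uniform domains: sharp bounds, boundary decay and instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** J.-M. Wang estimated the Dirichlet heat kernel of isotropic Lévy processes with a Gaussian component in Lipschitz open sets, in terms of the survival probability of the process. We extend this estimate to operators with measurable coefficients, to locally uniform open sets, and to all times. We then determine the survival probability from the diffusion part alone. This gives a necessary and sufficient condition for the Varopoulos factorization that does not involve the jumps, and explicit estimates in every circular cone. Finally, we construct a Lipschitz domain in which Δ+Δ^{α/2} and Δ+aΔ^{α/2} have incomparable Dirichlet heat kernels.

## 1. Introduction

### 1.1 Setting

Fix $\Lambda\ge1$ and $0<\beta_1\le\beta_2<2$. Let $\phi$ be continuous and strictly increasing, with $\phi(1)=1$ and
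$$\Lambda^{-1}(R/r)^{\beta_1}\le \phi(R)/\phi(r)\le\Lambda(R/r)^{\beta_2}\qquad(0<r\le R).$$
Put $j(r)=r^{-d}/\phi(r)$. Let $A(x)$ be a measurable symmetric matrix with $\Lambda^{-1}I\le A\le\Lambda I$. Let $J$ be a measurable symmetric kernel with $\Lambda^{-1}\le J(x,y)/j(|x-y|)\le\Lambda$. On $H^1(\mathbb R^d)$ consider $\mathcal E=\mathcal E^0+\mathcal E^J$, where
$$\mathcal E^0(u,v)=\int A\nabla u\cdot\nabla v,\qquad \mathcal E^J(u,v)=\frac12\iint (u(x)-u(y))(v(x)-v(y))J(x,y)\,dx\,dy .$$
Let $X$ be the process associated with $\mathcal E$, and $X^0$ the diffusion associated with $\mathcal E^0$. A superscript $0$ always refers to $X^0$.

Set $\Phi(r)=r^2$ for $r\le1$ and $\Phi(r)=\phi(r)$ for $r\ge 1$. Put $r(t)=\Phi^{-1}(t)$ and
$$q_c(t,\ell)=r(t)^{-d}e^{-c\ell^2/r(t)^2}+t\,j(\ell\vee r(t)).$$
We write $f\approx F_c$ if $C^{-1}F_{c_1}\le f\le CF_{c_2}$ for some positive constants $C,c_1,c_2$. By Chen and Kumagai [CK, Theorems 1.2 and 1.4], $X$ has a continuous transition density, and their estimate can be written as
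$$p(t,x,y)\approx q_c(t,|x-y|),\qquad t>0. \tag{1.1}$$

For an open set $U$, let $\tau_U=\inf\{t\ge0:X_t\notin U\}$ and let $p_U$ be the killed transition density. For a nonempty open set $D\ne\mathbb R^d$ put
$$\delta(x)=\operatorname{dist}(x,D^c),\qquad S(t,x)=\mathbb P_x(\tau_D>t),\qquad E(t,x)=\int_0^tS(s,x)\,ds .$$
The *Varopoulos factorization* is the estimate
$$p_D(t,x,y)\approx S(t,x)S(t,y)\,q_c(t,|x-y|). \tag{V}$$

We call $D$ **locally uniform**, with constants $\kappa\in(0,1)$ and $R_0\in(0,1]$, if the following hold.

- For $x\in D$ and $r\le R_0$, the set $D\cap B(x,r)$ contains a ball of radius $\kappa r$.
- Any $x,y\in D$ with $|x-y|\le R_0$ are joined by an arclength-parametrized curve $\xi:[0,\ell]\to D$ with $\ell\le|x-y|/\kappa$ and $\delta(\xi(v))\ge\kappa\min(v,\ell-v)$.

This class contains all Lipschitz open sets and all uniform domains, for example the Koch snowflake. No exterior condition is imposed.

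### 1.2 Previous results

The factorization is known for diffusions in Lipschitz and inner uniform domains [V, GS], and for classes of pure jump processes in fat open sets [BGR, CKS2]. For mixed operators, explicit estimates are known in $C^{1,1}$ sets [CKS1], and for all times in half-spaces [CKi].

In non-smooth sets, the best heat kernel result I know is Wang's [W]. It assumes $A=I$, $J(x,y)=j(|x-y|)$, and that $D$ is Lipschitz with a path-distance condition. It estimates $p_D$ in terms of $S$ for $t\le T$, and for large $t$ when $D$ is bounded. It also shows that (V) is equivalent to the scale-invariant boundary Harnack principle (BHP) for $X$.

The best related elliptic results are the following.

- For subordinate Brownian motions with a Gaussian part, Chen and Wang [CW1] proved the scale-invariant BHP under an interior cone condition with angle greater than $\arccos(1/\sqrt d)$. They disproved it in all narrower circular cones, including the critical one.
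- In [CW2] they proved a non-scale-invariant BHP in arbitrary open sets, allowing measurable coefficients.
- For $\Delta+\Delta^{\alpha/2}$ in Lipschitz epigraphs, Liang and Zhang [LZ] compared positive solutions with classical harmonic functions, assuming that the latter grow subquadratically. They showed that the comparison fails in the critical cone.

### 1.3 New results

**Theorem 1.**

(a) *Let $D$ be locally uniform and $T>0$. For $t\le T$ and $x,y\in D$,*
$$p_D(t,x,y)\approx S(t,x)S(t,y)\,q_c(t,|x-y|)+\big[S(t,x)E(t,y)+E(t,x)S(t,y)\big]\,j(|x-y|\vee r(t)). \tag{1.2}$$

(b) *Let $D$ be any open set and $t\ge t_0>0$. Suppose that $D\cap B(x,r(t)/\kappa)$ contains a ball of radius $\kappa r(t)$ for every $x\in D$. Then*
$$p_D(t,x,y)\asymp S(t,x)S(t,y)\,p(t,x,y).$$
*The constants depend on $D$ and $t$ only through $\kappa$ and $t_0$.*

(c) *If $D$ is any bounded open set, with first Dirichlet eigenvalue $\lambda_1$, then $p_D(t,x,y)\asymp e^{-\lambda_1t}S(t_0,x)S(t_0,y)$ for $t\ge t_0$.*

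By Proposition 3.2 below, the bracket in (1.2) is comparable to $\int_0^tS(s,x)S(t-s,y)\,ds$, and the first term of (1.2) dominates when $|x-y|\le r(t)$. So Theorem 1 contains the main theorem of [W].

Part (b) holds uniformly in $t\ge t_0$ for Lipschitz epigraphs and for complements of arbitrary compact sets. Thus in a Lipschitz epigraph, (1.2) holds for all $t>0$. For Lévy processes, (c) is a form of known intrinsic ultracontractivity [Gr].

The remaining results are new even for $\Delta+\Delta^{\alpha/2}$ in Lipschitz domains. In them we assume $d\ge2$. Given $t$ and $x$, put $t_k=4^{-k}t$ and
$$b(l,k)=\frac{t_k\,S^0(t_k,x)}{\phi(\sqrt{t_l})\,S^0(t_l,x)},\qquad 
W_\theta(t,x)=1+\sum_{N\ge1}\theta^N\sum_{0\le l_1<k_1\le l_2<\dots\le l_N<k_N}\ \prod_{i=1}^N b(l_i,k_i).$$
These quantities involve only $\phi$ and the exit time of the diffusion started at $x$. Informally, $N$ counts the jumps by which $X$ escapes from the boundary.

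**Theorem 2 (boundary decay).** *Let $D$ be locally uniform. There are $t_*\in(0,1/4)$ and $C,C'\ge1$ such that for $t\le t_*$ and $x\in D$,*
$$C^{-1}S^0(t,x)\,W_{1/C}(t,x)\le S(t,x)\le C\,S^0(t,x)\,W_C(t,x). \tag{1.3}$$
*The ratio of the two bounds is at most $C'\big(1+\log_+(1/\delta(x))/\log(1/t)\big)^{C'}$.*

**Theorem 3 (criterion for factorization).** *Let $D$ be locally uniform and $T>0$. Then (V) holds for $t\le T$ if and only if there are $\beta<2$ and $c>0$ such that*
$$S^0(t,x)\ge c\,(s/t)^{\beta/2}S^0(s,x)\qquad(0<s\le t\le T,\ x\in D). \tag{1.4}$$
*In that case $S\asymp S^0$ on $(0,T]\times D$. In particular, the validity of (V) does not depend on $\phi$ or $J$.*

Condition (1.4) is the analogue, uniform along the boundary, of the sufficient condition of [LZ]. Here it is also shown to be necessary. By Wang's equivalence, it characterizes the scale-invariant BHP in the setting of [W].

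**Corollary 4 (all circular cones).** *Let $A=I$. Let $D$ be a circular cone with vertex $0$ whose positive harmonic function vanishing on $\partial D$ has degree $\nu$. Put*
$$\Psi=\Big(1\wedge\frac{\delta(x)}{\sqrt t}\Big)\Big(1\wedge\frac{|x|}{\sqrt t}\Big)^{\nu-1},\qquad 
\omega=\begin{cases}1,&\nu<2,\\ 1+\log_+(\sqrt t/|x|),&\nu=2,\\ (1\vee\sqrt t/|x|)^{\nu-2},&\nu>2.\end{cases}$$
*Then for $t\le T$, (1.2) holds with*
$$S(t,x)\asymp\Psi\Big(1+\frac{t\,\omega}{\phi(\sqrt t)}\Big),\qquad E(t,x)\asymp t\,\Psi\,\omega .$$

The last theorem shows that the two parameters $1/C$ and $C$ in (1.3) cannot both be replaced by $1$. In fact, no matching two-sided estimate can depend on $J$ only through its comparability class.

**Theorem 5 (instability).** *Let $\alpha\in(1,2)$, and let $S^{(a)}$ and $p^{(a)}_D$ refer to $\Delta+a\Delta^{\alpha/2}$. There are a Lipschitz epigraph $D$ with $0\in\partial D$ and a number $a\in(0,1)$ such that, for all $t>0$ and $y\in D$,*
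$$\lim_{\rho\downarrow0}\frac{S^{(a)}(t,\rho e_d)}{S^{(1)}(t,\rho e_d)}=\lim_{\rho\downarrow0}\frac{p^{(a)}_D(t,\rho e_d,y)}{p^{(1)}_D(t,\rho e_d,y)}=0 .$$

**Borrowed ideas.** Lemma 3.1 follows the classical scheme for Carleson estimates, in a form close to [DS]. Bounding harmonic measure by the Green function through a Caccioppoli inequality goes back to [CFMS]. The decompositions in Section 4 follow [BGR, CKS2, W]. The jump part is also treated as an energy perturbation in [LZ], under the growth hypothesis. The main new step here is Proposition 5.2, which needs no growth hypothesis.

## 2. Preliminaries

Constants depend on $d,\Lambda,\beta_1,\beta_2,\kappa,R_0$, on $T$ or $t_0$ where these occur, and on the constants implicit in hypotheses such as $t\asymp\Phi(r)$. We freely use $\Phi\lesssim\phi$ and
$$\int_{|z|>r}j(|z|)\,dz+r^{-2}\int_{|z|\le r}|z|^2j(|z|)\,dz\lesssim\frac1{\phi(r)},\qquad j(r)\lesssim (R/r)^{d+2}j(R)\quad(r\le R).$$
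We also use the symmetry and semigroup property of $p_U$, and the Lévy system formula: $X$ jumps from $y$ at rate $J(y,z)\,dz$ (see [CK]).

Two standard consequences of (1.1) are
$$\sup_y\mathbb E_y\tau_{B(z,\rho)}\lesssim\Phi(\rho), \tag{2.1}$$
$$p_{B(z,2\rho)}(s,y,y')\gtrsim\rho^{-d}\qquad\big(y,y'\in B(z,\rho),\ s\asymp\Phi(\rho)\big). \tag{2.2}$$
The first follows from $p(s,\cdot,\cdot)\lesssim r(s)^{-d}$ and the Markov property. For the second, note that $p(s,w,y')\lesssim|w-y'|^{-d}$. Hunt's formula then gives the lower bound $c\,r(s)^{-d}-C\rho^{-d}$ when $|y-y'|\le r(s)$. Apply this with $s$ a small multiple of $\Phi(\rho)$, and chain a bounded number of times.

**Energy estimates.** Write $\mathcal E_\lambda=\mathcal E+\lambda\langle\cdot,\cdot\rangle$ and $\mathcal E[v]=\mathcal E(v,v)$. Splitting the jumps at length $\rho$ gives
$$\mathcal E^J[v]\lesssim\frac{\rho^2}{\phi(\rho)}\big(\|\nabla v\|_2^2+\rho^{-2}\|v\|_2^2\big). \tag{2.3}$$
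In particular, both killed forms on $U$ have domain $H^1_0(U)$.

Let $g=G_U^\lambda f$ be the $\lambda$-resolvent of a bounded, compactly supported $f\ge0$, with $U$ bounded if $\lambda=0$. For bounded Lipschitz $\eta$, testing against $\eta^2g$ gives
$$\mathcal E_\lambda[\eta g]=\int\eta^2fg+\int g^2A\nabla\eta\cdot\nabla\eta+\frac12\iint g(y)g(z)(\eta(y)-\eta(z))^2J(y,z)\,dy\,dz. \tag{2.4}$$
Suppose that $0\le\eta\le1$, $|\nabla\eta|\lesssim1/\rho$, $\operatorname{supp}\eta\subset B(x,C\rho)$, and $g\le m$ within distance $\rho/C$ of $\operatorname{supp}\eta$. Splitting the double integral at $|y-z|=\rho/C$ gives
$$\mathcal E_\lambda[\eta g]\lesssim m\int\eta^2f+\frac{m^2\rho^d}{\Phi(\rho)}+m\rho^d\int g(z)\,j(|z-x|\vee\rho)\,dz. \tag{2.5}$$

**Admissible scales.** Call $r$ *admissible* if every set $D\cap B(x,r)$, $x\in D$, contains a ball $B(z_r(x),\kappa r)$, and one of the following holds:

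- **(S)** $D$ is locally uniform and $r\le R_0/10$;
- **(L)** $r\gtrsim1$, so that $\phi(r)\asymp\Phi(r)$.

Put $K_r(x)=B(z_r(x),\kappa r/4)$.

In case (S), everything in Sections 2 and 3 also applies to $X^0$. One replaces (1.1) by Aronson's Gaussian bounds [A] and deletes all terms containing $J$, $j$ or $1/\phi$.

**Lemma 2.1.** *Assume (S). Let $s\asymp r^2$, $|y-y'|\le R_0$ and $\delta(y')\gtrsim r$.*

(a) *If $|y-y'|\le10r$, $0<\rho\le r$ and $\delta(y)\ge\rho$, then $p_D(s,y,y')\gtrsim(\rho/r)^\gamma r^{-d}$ for a constant $\gamma$.*

(b) *If $\delta(y)\gtrsim r$, then $p_D(s,y,y')\gtrsim r^{-d}e^{-C|y-y'|^2/r^2}$.*

*Proof.* Let $\xi:[0,\ell]\to D$ be the curve from $y$ to $y'$ given by local uniformity.

(a) Since $\delta$ is 1-Lipschitz and $\ell\lesssim r$, we have $\delta(\xi(v))\gtrsim v+\rho$ for all $v$. For a small constant $c$, put
$$v_0=0,\qquad \rho_i=c(v_i+\rho),\qquad v_{i+1}=(v_i+\rho_i)\wedge\ell,\qquad B_i=B(\xi(v_i),\rho_i).$$
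Then $v_N=\ell$ for some $N\lesssim1+\log(r/\rho)$, and $\sum_{i<N}\rho_i^2\lesssim r^2$. Choose a constant $c'$ with $c'\sum_{i<N}\rho_i^2\le s/2$. By (2.2), the killed process moves from any point of $B_i$ into $B_{i+1}$ in time $c'\rho_i^2$ with probability bounded below. Use (2.2) once more, at scale comparable to $r$, to go from $B_N$ to $y'$ in the remaining time.

(b) Now $\delta\gtrsim r$ along $\xi$. Chain (2.2) along $N\asymp1+|y-y'|^2/r^2$ balls of radius comparable to $r/\sqrt N$, with time steps $s/N$. ∎

## 3. A Carleson estimate and exit probabilities

**Lemma 3.1.** *Let $r$ be admissible, $t\asymp\Phi(r)$ and $x\in D$. Let $\mu$ be either the unit mass at $x$ or a measure with bounded density. Put*
$$u(s,y)=\int p_D(s,w,y)\,\mu(dw),\qquad H=\int_{K_r(x)}u(3t,z)\,dz .$$

(a) $\displaystyle\int_0^{2t}\!\!\int u(s,y)\,j(|y-x|\vee r)\,dy\,ds\lesssim r^{-d}H$.

(b) *$u(t,y)\lesssim r^{-d}H$ for $|y-x|\le2r$. If $\mu$ is the unit mass, then also $u(s,y)\lesssim r^{-d}H$ for $s\le t$ and $r/8\le|y-x|\le2r$.*

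*Proof.* (a) Let $K=K_r(x)$ and $B'=B(z_r(x),\kappa r/2)$. By (2.2), $H\gtrsim\int_{B'}u(s,y)\,dy$ for each $s\le2t$. Since $tj(r)\lesssim r^{-d}$, this handles $y\in B'$.

Next consider killed paths that jump from outside $\overline{B'}$ into $K$ at a time $s\le2t$, stay in $B'$ during $[s,3t]$, and end in $K$. A path has at most one such jump. The strong Markov property, the Lévy system formula and (2.2) give
$$H\gtrsim\int_0^{2t}\!\!\int_{y\notin \overline{B'}}u(s,y)\int_KJ(y,z)\,dz\,dy\,ds .$$
The inner integral is $\gtrsim r^dj(|y-x|\vee r)$, which proves (a).

(b) Put $u=0$ for $s\le0$. For $\sigma\in[0,1]$ let
$$Q_\sigma=[(2-\sigma)t/4,\,t]\times\overline B(x,(2+\sigma)r).$$
If $\mu$ is the unit mass, add to $Q_\sigma$ the set
$$\{(s,y): s\le t,\ (2-\sigma)r/16\le|y-x|\le(2+\sigma)r\}.$$
Then $m(\sigma)=\sup_{Q_\sigma}u\le m(1)<\infty$. We must show $m(0)\lesssim r^{-d}H$.

Let $\sigma<\sigma'$ and $(s,y)\in Q_\sigma$, with $s>0$ and $y\in D$. Take $\rho=c(\sigma'-\sigma)^{1\vee(1/\beta_1)}r$, with $c$ so small that
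$$[s-2\Phi(\rho),s]\times B(y,4\rho)\subset Q_{\sigma'} .$$
Let $h\in[\Phi(\rho),2\Phi(\rho)]$ and $\tau=h\wedge\tau_{B(y,2\rho)}$. By symmetry and the strong Markov property,
$$u(s,y)=\mathbb E_y[u(s-\tau,X_\tau);\ \tau<\tau_D].$$
This also holds when $h\ge s$, because then $\mu$ is the unit mass at $x$ and $x\notin B(y,4\rho)$.

Let $V=K_\rho(y)$ in case (S), and $V=B(y,\rho)$ in case (L). By (2.2), the event $F=\{\tau_{B(y,2\rho)}>h,\ X_h\in V\}$ has probability at least $c_0>0$. We split the expectation into three parts.

- The event $F$ contributes at most $C\rho^{-d}\int_Vu(s-h,z)\,dz$.
- The event $F^c\cap\{X_\tau\in B(y,4\rho)\}$ contributes at most $(1-c_0)m(\sigma')$.
- By the Lévy system formula and (a), the rest contributes at most
$$C\int_0^t\!\!\int_{|z-y|\ge4\rho}u(s',z)\,j(|z-y|)\,dz\,ds'\lesssim(r/\rho)^{d+2}r^{-d}H .$$

In case (S), Lemma 2.1(a) and the semigroup property give $\int_Vu(s-h,z)\,dz\lesssim(r/\rho)^\gamma H$. In case (L), part (a) shows that the average of this integral over $h$ is $\lesssim\phi(r)H/\Phi(\rho)\lesssim(r/\rho)^2H$. In both cases,
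$$m(\sigma)\le(1-c_0)\,m(\sigma')+C(\sigma'-\sigma)^{-\gamma'}r^{-d}H$$
for a constant $\gamma'$. Iterate along $\sigma_i=1-\vartheta^i$, where $\vartheta<1$ satisfies $(1-c_0)\vartheta^{-\gamma'}<1$. This gives $m(0)\lesssim r^{-d}H$. ∎

**Proposition 3.2.** *Let $r$ be admissible, $t,t'\asymp\Phi(r)$ and $x\in D$. Then*
$$S(t,x)\asymp S(t',x)\asymp\int_{K_r(x)}p_D(t',x,z)\,dz, \tag{3.1}$$
$$\mathbb P_x(\tau_{B(x,r)}<\tau_D)+E(t,x)/\phi(r)\lesssim S(t,x). \tag{3.2}$$

*Proof.* Use Lemma 3.1 with the unit mass at $x$, and put $U=D\cap B(x,r)$. We have
$$G_U(x,y)=\int_0^tp_U(s,x,y)\,ds+\int_Up_U(t,x,z)G_U(z,y)\,dz .$$
So Lemma 3.1, (2.1) and the symmetry of $G_U$ give
$$\sup_{|y-x|\ge r/8}G_U(x,y)\lesssim tr^{-d}H,\qquad \frac{\mathbb E_x\tau_U}{\phi(r)}\lesssim H,\qquad \mathbb P_x(\tau_U>t)\lesssim H. \tag{3.3}$$

Let $B''\subset U\cap B(x,r/8)$ be a ball centred at $x$. Put $\psi=p_{B''}(\varepsilon,x,\cdot)$ and $g=G_U\psi$. Then $g\le G_U(x,\cdot)$.

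Let $\zeta$ be a smooth cutoff equal to $1$ on $B(x,r/2)$ and supported in $B(x,r)$. The function $z\mapsto\mathbb E_z[e^{-\lambda\tau_U}\zeta(X_{\tau_U})]$ is the $\mathcal E_\lambda$-projection of $\zeta$ onto the orthogonal complement of $H_0^1(U)$ [FOT, Theorem 4.3.1]. Letting $\lambda\downarrow0$ gives
$$\mathcal E(g,\zeta)=\int\psi(z)\big(1-\mathbb E_z\zeta(X_{\tau_U})\big)\,dz\ \ge\ \mathbb P_x(\varepsilon<\tau_{B''},\ \tau_{B(x,r)}<\tau_D).$$

Let $\eta$ be a cutoff equal to $1$ on $B(x,r)\setminus B(x,r/3)$ and supported in $B(x,2r)\setminus B(x,r/4)$. By (2.5) and (3.3), $\mathcal E[\eta g]\lesssim tr^{-d}H^2$. Since $\mathcal E[\zeta]\lesssim r^d/t$, we get $|\mathcal E(\eta g,\zeta)|\lesssim H$.

The function $(1-\eta)g$ vanishes outside $B(x,r/3)$. Therefore
$$\mathcal E((1-\eta)g,\zeta)=\iint((1-\eta)g)(y)\,(1-\zeta(z))\,J(y,z)\,dy\,dz\lesssim\frac{\|g\|_1}{\phi(r)}\lesssim H .$$
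Letting $\varepsilon\downarrow0$ yields $\mathbb P_x(\tau_{B(x,r)}<\tau_D)\lesssim H$. Together with (3.3), this gives
$$S(t,x)\le\mathbb P_x(\tau_U>t)+\mathbb P_x(\tau_{B(x,r)}<\tau_D)\lesssim H\le S(3t,x).$$
This holds for every $t\asymp\Phi(r)$, so a bounded number of iterations proves (3.1). Finally,
$$E(t,x)\le\mathbb E_x[\tau_U\wedge t]+t\,\mathbb P_x(\tau_{B(x,r)}<\tau_D), \tag{3.4}$$
and (3.2) follows from (3.3) and $t\lesssim\phi(r)$. ∎

## 4. Proof of Theorem 1

In (a), take $r=\sqrt t\wedge(R_0/10)$. In (b), take $r=r(t)/\kappa$ and replace $\kappa$ by $\kappa^2$. In both cases $r$ is admissible and $t\asymp\Phi(r)$. We prove (1.2) in both cases. Put $\ell=|x-y|$ and $U=D\cap B(x,r)$.

**Upper bound.** The semigroup property and (3.1) give
$$p_D(t,x,y)\le S(t/3,x)\,\|p(t/3,\cdot,\cdot)\|_\infty\, S(t/3,y)\lesssim r^{-d}S(t,x)S(t,y).$$
This suffices for $\ell\le8r$.

Let $\ell>8r$ and $|z-x|\ge\ell/2$. Then
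$$p_D(t/2,x,z)=\mathbb E_x\big[p_D(t/2-\tau_U,X_{\tau_U},z);\ \tau_U<(t/2)\wedge\tau_D\big].$$
If $|X_{\tau_U}-x|\le\ell/4$, the integrand is $\lesssim q_c(t,\ell)$ by (1.1). By (3.2), this case contributes $\lesssim S(t,x)q_c(t,\ell)$. Otherwise the exit is by a jump of length at least $\ell/8$. By the Lévy system formula and $\int p_D(s,w,z)\,dw\le1$, this case contributes $\lesssim E(t,x)j(\ell)$. Thus
$$p_D(t/2,x,z)\lesssim S(t,x)q_c(t,\ell)+E(t,x)j(\ell).$$
The same holds with $y$ in place of $x$ when $|z-y|\ge\ell/2$. Every $z$ satisfies one of these two conditions. Inserting the bounds in $p_D(t,x,y)=\int p_D(t/2,x,z)p_D(t/2,z,y)\,dz$ and using (3.1) gives the upper bound.

**Lower bound.** Let $v\in K_r(x)$, $w\in K_r(y)$ and $\rho=\kappa r/8$. We claim that
$$p_D(t/3,v,w)\gtrsim t\,j(\ell\vee r).$$
If $|v-w|<3\rho$, this follows from (2.2). Otherwise, consider paths that leave $B(v,2\rho)$ before time $t/6$ by a jump into $B(w,\rho)$. By (2.2) and the Lévy system formula, they have probability $\gtrsim t\rho^dj(\ell\vee r)$. Applying (2.2) in $B(w,2\rho)$ proves the claim.

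In (b), and in (a) when $\ell\ge R_0/2$, we have $q_c(t,\ell)\asymp tj(\ell\vee r)$. In the remaining case, Lemma 2.1(b) supplies the Gaussian term. So $p_D(t/3,v,w)\gtrsim q_c(t,\ell)$ in all cases. The semigroup property and (3.1) now give
$$p_D(t,x,y)\gtrsim S(t,x)S(t,y)\,q_c(t,\ell). \tag{4.1}$$

For $\ell\le8r$, (3.2) shows that the right side of (4.1) dominates the second term of (1.2). For $\ell>8r$, consider paths that leave $U$ before time $t/2$ by a jump into $K_r(y)$. The Lévy system formula and (3.1) give
$$p_D(t,x,y)\gtrsim\mathbb E_x[\tau_U\wedge t]\,j(\ell)\,S(t,y).$$
By (3.4) and (3.2), $E(t,x)\lesssim\mathbb E_x[\tau_U\wedge t]+tS(t,x)$. Combining this with (4.1) gives $p_D(t,x,y)\gtrsim E(t,x)S(t,y)j(\ell)$. Symmetry completes the proof of (1.2).

In (b), (3.2) gives $E\lesssim tS$, and $q_c\asymp p$. So (1.2) reduces to the stated estimate.

For (c), part (b) gives $p_D(t_0,x,y)\asymp S(t_0,x)S(t_0,y)$. Hence the ground state is comparable to a constant multiple of $S(t_0,\cdot)$. Applying the killed semigroup for time $t-t_0$ proves (c). ∎

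## 5. A renewal estimate for the survival probability

From now on $d\ge2$ and $D$ is locally uniform. Write
$$S_r=S(r^2,\cdot),\qquad E_r=E(r^2,\cdot),\qquad M_R(x,r)=\sup_{B(x,r)}S_R .$$

**Lemma 5.1.** *Let $x\in D$ and $r\le R\le R_0/10$. Statements (i)–(iv) hold for both $X$ and $X^0$.*

(i) *$S_r\lesssim(R/r)^\gamma S_R$ for a constant $\gamma>0$, and $S_r(x)\asymp1$ if $\delta(x)\gtrsim r$.*

(ii) *$p_D(s,y,z)\gtrsim r^{-d}S_r(y)$ for $y\in B(x,2r)$, $z\in K_r(x)$ and $s\asymp r^2$.*

(iii) *$S_R(y)\gtrsim S_r(y)\,M_R(x,2r)$ for $y\in B(x,2r)$.*

(iv) *$r^2\int S_R(z)\,j(|z-x|\vee r)\,dz\lesssim M_R(x,r)$.*

(v) *For the diffusion, $M_R^0(x,r)\asymp S^0_R(x)/S^0_r(x)$.*

*Proof.* Part (i) follows from (3.1) and (2.2). For (ii), use (3.1) to reach $K_r(y)$ at time $s/2$, and then apply Lemma 2.1.

Apply Lemma 3.1 with $\mu=S_R(w)\,dw$ and $t=r^2$. Then $u(s,\cdot)=S(R^2+s,\cdot)\asymp S_R$ for $s\le3t$. Let $\bar m$ be the average of $S_R$ over $K_r(x)$. The lemma gives (iv) and $M_R(x,2r)\lesssim\bar m$. By (ii),
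$$S_R(y)\ge S(R^2+r^2,y)\gtrsim S_r(y)\,\bar m,$$
which proves (iii).

One inequality in (v) is (iii) with $y=x$. For the other, stop $X^0$ at $\tau=r^2\wedge\tau_{B(x,r)}$. Path continuity and Proposition 3.2 give
$$S_R^0(x)\lesssim S^0(R^2+r^2,x)\le\mathbb P_x(\tau<\tau_D)\,M^0_R(x,2r)\lesssim S_r^0(x)\,M_R^0(x,r).\qquad∎$$

We use three consequences of (i) and (iii) without further comment:

- $S_R\asymp M_R(x,r)$ on $K_r(x)$;
- $M_R(x,2\rho)\asymp M_R(x,\rho)$ for all $\rho>0$;
- $S_R(w)\asymp S_R(x)$ when $|w-x|\le\delta(x)/2$.

**Proposition 5.2.** *There is a constant $R_*\in(0,R_0/10]$ with the following property. Let $R\le R_*$, $r_k=2^{-k}R$, $n\ge0$ and $\delta(x)\ge\kappa r_n$. Then*
$$S_R(x)\asymp S_R^0(x)+\sum_{0\le l<n}\frac{E^0_{r_l}(x)}{\phi(r_l)}\,M_R(x,r_l). \tag{5.1}$$

*Proof.* For $n=0$ both sides are comparable to $1$, so let $n\ge1$. Denote the sum in (5.1) by $\Sigma$, and put
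$$\sigma_k=S^0_{r_k}(x),\qquad M_k=M_R(x,r_k),\qquad \epsilon_k=\frac{r_k^2}{\phi(r_k)},\qquad \mathcal R=\sum_{k=0}^n(k+1)\epsilon_k\sigma_kM_k .$$
Note that $\sigma_n\asymp1\asymp M_0$. Steps 1–4 hold for all $R\le R_0/10$.

**Step 1: an identity.** Let $\lambda=R^{-2}$ and $K=K_R(x)$. Let $\psi$ be the uniform probability density on $B(x,\kappa r_n/4)$. Put
$$u=\lambda G_D^\lambda1_K,\qquad u^0=\lambda G_D^{0,\lambda}1_K,\qquad g=G_D^{0,\lambda}\psi .$$
All three functions lie in $H^1_0(D)$. We have $\mathcal E^0_\lambda(g,u)=\langle\psi,u\rangle$ and $\mathcal E_\lambda(u,g)=\lambda\int_Kg=\langle\psi,u^0\rangle$. Hence
$$\langle\psi,u\rangle=\langle\psi,u^0\rangle-\mathcal E^J(u,g). \tag{5.2}$$
Since $1_K\lesssim S_R$ and the killed semigroup decreases $S_R$, we have $u\lesssim S_R$ everywhere. Lemma 5.1(ii) gives $u\gtrsim S_R$ on $B(x,2R)$. The same statements hold for $u^0$ and $S^0_R$. So
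$$\langle\psi,u\rangle\asymp S_R(x),\qquad\langle\psi,u^0\rangle\asymp S^0_R(x).$$

**Step 2: bounds on $g$.** We claim that for $0\le k\le n$,
$$g(y)\lesssim(k+1)r_k^{2-d}\sigma_k\qquad\text{if }|y-x|\ge r_k/2\text{ or }k=n, \tag{5.3}$$
$$E^0_{r_k}(x)\lesssim\int_{B(x,r_k)}g\lesssim E_{r_k}^0(x)+(k+1)r_k^2\sigma_k. \tag{5.4}$$
Aronson's bound shows that the free resolvent kernel satisfies
$$G^{0,\lambda}(z,y)\lesssim|z-y|^{2-d}\log(2+R/|z-y|).$$
Consequently $G^{0,\lambda}1_{B(x,r_k)}\lesssim(k+1)r_k^2$. This proves (5.3) for $k=n$.

Let $w\in\operatorname{supp}\psi$ and $|y-x|\ge r_k/2$. Stop the diffusion started at $w$ when it leaves $B(w,r_k/8)$. By (3.2), it is still alive with probability $\lesssim\sigma_k$, and it is then at distance at least $r_k/8$ from $y$. This bounds $G_D^{0,\lambda}(w,y)$ and proves (5.3).

The integral in (5.4) is the $\psi$-average over $w$ of
$$\int_0^\infty e^{-\lambda s}\,\mathbb P_w\big(X_s^0\in B(x,r_k),\ s<\tau_D\big)\,ds .$$
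Splitting at $s=r_k^2$ and using the Markov property gives the upper bound. For $s\le r_k^2/4$ we have $K_{\sqrt s}(w)\subset B(x,r_k)$. So by (3.1) the probability is $\gtrsim S^0(s,w)\asymp S^0(s,x)$, which gives the lower bound.

**Step 3: interactions within one scale.** For $1\le k\le n$, take Lipschitz cutoffs with gradients $\lesssim1/r_k$ such that
$$1_{B(x,r_k)}\le\zeta_k\le1_{B(x,2r_k)},\qquad 1_{B(x,4r_k)}\le\chi_k\le1_{B(x,8r_k)} .$$
Put $\chi_0=1$, $\eta_0=1-\zeta_1$, $\eta_k=\zeta_k-\zeta_{k+1}$ for $0<k<n$, and $\eta_n=\zeta_n$. Then $\eta_k\ge0$ and $\sum_k\eta_k=1$. For $k<n$, $\eta_k$ vanishes on $B(x,r_k/2)$, so $\eta_k\psi=0$.

By (2.4) for $\mathcal E^0$ and (5.3),
$$\mathcal E_\lambda^0[\eta_kg]\lesssim(k+1)^2r_k^{2-d}\sigma_k^2 .$$
We also have
$$\mathcal E_\lambda[\chi_ku]\lesssim r_k^{d-2}M_k^2 .$$
For $k=0$ this follows from $\mathcal E_\lambda[u]=\lambda\int_Ku$. For $k\ge1$ it follows from (2.5), Lemma 5.1(iv) and $\lambda1_K\lesssim r_k^{-2}S_R$.

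Apply (2.3) with $\rho=r_k$, using Poincaré's inequality when $k\ge1$. The Cauchy–Schwarz inequality then gives
$$\sum_{k=0}^n|\mathcal E^J(\chi_ku,\eta_kg)|\lesssim\mathcal R. \tag{5.5}$$

**Step 4: interactions between scales.** The functions $(1-\chi_k)u$ and $\eta_kg$ are nonnegative and have separated supports. Hence
$$P:=-\sum_{k=1}^n\mathcal E^J((1-\chi_k)u,\eta_kg)\asymp\sum_{k=1}^nI_k\int\eta_kg,\qquad I_k=\int(1-\chi_k(z))\,u(z)\,j(|z-x|)\,dz .$$
Fix an integer $k_0$ with $2^{-k_0}\le\kappa/64$. Then
$$\sum_{0\le l\le k-k_0}\frac{M_l}{\phi(r_l)}\lesssim I_k\lesssim\sum_{0\le l<k}\frac{M_l}{\phi(r_l)} .$$
The upper bound follows by splitting into dyadic annuli, using $u\le1\asymp M_0$ outside $B(x,R)$. For the lower bound, use $j(\rho)\gtrsim\sum_{l:\,r_l\ge\rho}j(r_l)$. Moreover $u\gtrsim M_l$ on $K_{r_l}(x)$, and for $l\le k-k_0$ at least half of this ball lies outside $B(x,8r_k)$.

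Interchange the sums, and use $\sum_{k\ge m}\eta_k=\zeta_m$ and (5.4). This gives
$$P\lesssim\Sigma+\mathcal R,\qquad P\gtrsim\sum_{0\le l\le n-k_0}\frac{M_l\,E^0_{r_{l+k_0}}(x)}{\phi(r_l)} .$$
By concavity of $E^0$ in time, $E^0_{r_{l+k_0}}\ge4^{-k_0}E^0_{r_l}$. The terms of $\Sigma$ with $l>n-k_0$ are $\lesssim\mathcal R$, since for them $\sigma_l\asymp1$ and $E^0_{r_l}\le r_l^2$. So $\Sigma\lesssim P+\mathcal R$. Combining these bounds with (5.2) and (5.5), we obtain
$$S_R(x)\lesssim S^0_R(x)+\Sigma+\mathcal R,\qquad S_R^0(x)+\Sigma\lesssim S_R(x)+\mathcal R. \tag{5.6}$$

**Step 5: absorbing the error.** Let $\Theta=\sup_{r\le R_*}S_r^0(x)/S_r(x)$. It is finite, because $\Theta\le1/S_{R_*}(x)$. By Lemma 5.1(iii),
$$\sigma_kM_k\le\Theta\,S_{r_k}(x)M_k\lesssim\Theta\,S_R(x).$$
Since $\epsilon_k\lesssim r_k^{2-\beta_2}$, it follows that $\mathcal R\lesssim R_*^{2-\beta_2}\Theta\,S_R(x)$.

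The second inequality in (5.6) applies to every $R\le R_*$, with $n$ chosen large enough. It gives $\Theta\le C(1+R_*^{2-\beta_2}\Theta)$. For small $R_*$ we conclude that $\Theta\le2C$. After decreasing $R_*$ once more, $\mathcal R$ can be absorbed in both inequalities of (5.6). ∎

## 6. Proofs of Theorems 2 and 3 and Corollary 4

We keep the notation $r_k,\sigma_k,M_k,\epsilon_k$, with $R=\sqrt t$ and $t_*=R_*^2$. Then
$$b(l,k)=\epsilon_l\,4^{-(k-l)}\sigma_k/\sigma_l .$$
We use the following observation repeatedly. Deleting from $W_\theta$ all terms that contain a pair from a given set $\mathcal B$ changes $W_\theta$ by a factor of at most
$$\exp\Big(\theta\sum_{(l,k)\in\mathcal B}b(l,k)\Big). \tag{6.1}$$
Times $t\in[t_*,T]$ reduce to $t=t_*$ by (3.1).

### Proof of Theorem 2

Let $x_m=z_{r_m}(x)$, so that $\delta(x_m)\ge\kappa r_m$. For $l,k\le m$, Lemma 5.1 gives
$$S_R(x_m)\asymp M_m,\qquad M_R(x_m,r_l)\asymp M_l,\qquad S^0_{r_k}(x_m)\asymp\sigma_k/\sigma_m .$$
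Hence $E^0_{r_l}(x_m)\asymp\sum_{l<k\le m}r_k^2\sigma_k/\sigma_m$ for $l<m$. Apply (5.1) at $x_m$ with $n=m$. The numbers $w_m=M_m\sigma_m/\sigma_0$ then satisfy
$$w_m\asymp1+\sum_{0\le l<k\le m}b(l,k)\,w_l .$$
Let $W_\theta^{(m)}$ be the part of $W_\theta$ with all $k_i\le m$. Separating the last pair gives
$$W^{(m)}_\theta=1+\theta\sum_{0\le l<k\le m}b(l,k)\,W_\theta^{(l)} .$$
By induction, $C^{-1}W^{(m)}_{1/C}\le w_m\le CW_C^{(m)}$. If $\delta(x)\gtrsim r_m$, then $\sigma_m\asymp1$ and $M_m\asymp S_R(x)$. After enlarging $C$, we get
$$C^{-1}W_{1/C}^{(m)}\le S_R(x)/S_R^0(x)\le C\,W_C^{(m)}\qquad\text{if }\delta(x)\gtrsim r_m. \tag{6.2}$$
Letting $m\to\infty$ proves (1.3).

It remains to bound the ratio. Let $n\ge0$ be the least integer with $r_n\le\delta(x)$, and put $L=\log_2(1/R)$. By Lemma 5.1(i),
$$b(l,k)\lesssim2^{-(2-\beta_2)(L+l)}\,4^{-(k-l)}\,2^{\gamma((k\wedge n)-l)_+}.$$
Put $c_*=(2-\beta_2)/(2\gamma)$, and call $(l,k)$ *long* if $(k\wedge n)-l>c_*(L+l)$. The other pairs have bounded total weight, so by (6.1) they may be deleted.

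A long pair satisfies $L+(k\wedge n)>(1+c_*)(L+l)$. Hence a term consisting of $N$ long pairs has $(1+c_*)^N\le(L+n)/L$. Therefore
$$W_C/W_{1/C}\lesssim\big((L+n)/L\big)^{C'},$$
which is the stated bound. If $n\le c_*L$, there are no long pairs, and so
$$S_R(x)\asymp S_R^0(x)\qquad\text{if }n\le c_*\log_2(1/R). \tag{6.3}$$
This completes the proof. ∎

### Proof of Theorem 3

Assume (1.4). Then $b(l,k)\lesssim\epsilon_l2^{-(2-\beta)(k-l)}$, so $W_C\lesssim1$ by (6.1). Thus $S\asymp S^0$. Integrating (1.4) in $s$ gives $E\lesssim tS$, and (1.2) reduces to (V).

Conversely, assume (V). Given $x\in D$, choose $y$ with $\delta(y)\ge\kappa R_0/2$ and $\kappa R_0/2\le|x-y|\le R_0$. Then $S(t,y)\asymp1$ and $q_c(t,|x-y|)\asymp t$ for $t\le T$. Comparing (V) with the lower bound in (1.2) gives
$$E(t,x)\le C_0\,t\,S(t,x)\qquad(t\le T).$$
Since $\partial_tE=S$ almost everywhere, $t^{-1/C_0}E(t,x)$ is nondecreasing. Also $E(s,x)\ge sS(s,x)$. So with $\beta'=2-2/C_0<2$,
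$$S(t,x)\gtrsim(s/t)^{\beta'/2}S(s,x)\qquad(s\le t\le T). \tag{6.4}$$

We transfer this to $X^0$. Let $\vartheta\in(0,1)$ and $y=z_{\vartheta R}(x)$, so that $\delta(y)\ge\kappa\vartheta R$. There is $R_\vartheta>0$, independent of $x$, such that (6.3) applies at $y$ for all $R\le R_\vartheta$. By (6.4), $S^0_R(y)\asymp S_R(y)\gtrsim\vartheta^{\beta'}$. Lemma 5.1(iii) now gives
$$S_R^0(x)\ge c\,\vartheta^{\beta'}S^0_{\vartheta R}(x)\qquad(R\le R_\vartheta),$$
with $c$ independent of $\vartheta$. Fix $\beta\in(\beta',2)$, and then fix $\vartheta$ so small that $c\vartheta^{\beta'}\ge\vartheta^\beta$. Iteration proves (1.4) for $t\le R_\vartheta^2$, and (3.1) extends it to $t\le T$. ∎

### Proof of Corollary 4

The harmonic function of the cone satisfies $h(x)\asymp\delta(x)|x|^{\nu-1}$. The classical estimate $S^0(t,x)\asymp h(x)/h(z_{\sqrt t}(x))$ (see [V, GS]) gives $S^0\asymp\Psi$. Integration in time gives $E^0\asymp t\Psi\omega$.

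It suffices to prove
$$S\asymp S^0+E^0/\phi(\sqrt t).$$
Indeed, $E\asymp E^0$ then follows because $\int_0^Tds/\phi(\sqrt s)<\infty$.

For $\nu<2$ this follows from Theorem 3, so let $\nu\ge2$. We have
$$\sum_{k\ge1}b(0,k)\asymp \frac{E_R^0(x)}{\phi(R)\,\sigma_0}.$$
By Theorem 2, we therefore only need to show $W_C\lesssim1+\sum_kb(0,k)$.

Let $m\ge0$ be the least integer with $r_m\le|x|$. For $l\ge m$ we have $b(l,k)\lesssim\epsilon_l2^{-(k-l)}$, so by (6.1) these pairs may be deleted. For $l<m$ we have $\sigma_l\asymp2^{\nu l}\sigma_0$. Regroup each remaining product as
$$\prod_{i=1}^Nb(l_i,k_i)=b(l_1,k_N)\prod_{i=1}^{N-1}\frac{r_{k_i}^2\,\sigma_{k_i}}{\phi(r_{l_{i+1}})\,\sigma_{l_{i+1}}} .$$
Since $k_i\le l_{i+1}<m$ and $\nu\ge2$, the $i$-th factor in the last product is $\lesssim\epsilon_{l_{i+1}}$. So summing over $N$ and all intermediate indices costs a factor of at most $C\exp\big(C''\sum_l(l+1)\epsilon_l\big)\lesssim1$. Finally, $b(l,k)\lesssim2^{-(\nu-\beta_2)l}\,b(0,k)$ for $l<m$, and this is summable in $l$. ∎

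## 7. Proof of Theorem 5

We take $D=\{x_d>f(|x'|)\}$ with $f(0)=0$ and $f'\in\{0,2\}$. All such sets and all their dilates are locally uniform with the same $\kappa$ and with $R_0=1$. Fix the corresponding $R=R_*$ for $\Delta+\Delta^{\alpha/2}$, with $\phi(r)=r^\alpha$. Put
$$h(\rho)=S_R^0(\rho e_d),\qquad F_l=h(r_l)\,r_l^{-\alpha},\qquad G_k=r_k^2/h(r_k).$$

**Step 1: a domain with $\sum_lF_l=\sum_kG_k=\infty$.** We choose radii $R=\rho_0>\rho_1>\cdots$ inductively among the $r_k$, with $\rho_{i+1}\le\rho_i/100$. Let $f'=2$ on $(\rho_{i+1},\rho_i)$ for even $i$, and $f'=0$ elsewhere.

Let $i$ be even. The cone $\Gamma=\{x_d>2|x'|\}$ has degree $\nu>2$, because it is strictly narrower than the cone $\{\sqrt{d-1}\,x_d>|x'|\}$, which has degree $2$. We have $D\cap B(0,\rho_i)\subset\Gamma-2\rho_{i+1}e_d$. A Brownian path from $\rho_{i+1}e_d$ that survives in $D$ until time $R^2$ must either travel distance $\rho_i/2$ inside this translated cone, or stay in it until time $\rho_i^2$. Proposition 3.2 for Brownian motion in $\Gamma$, together with $S^0\asymp\Psi$ there, gives
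$$h(\rho_{i+1})\lesssim(\rho_{i+1}/\rho_i)^\nu .$$
Choose $\rho_{i+1}$ so small that $h(\rho_{i+1})\le\rho_{i+1}^2$.

Let $i$ be odd. Then $D$ contains the upper half-ball of radius $\rho_i/2$ centred at $2\rho_{i+1}e_d$. Brownian motion from $3\rho_{i+1}e_d$ leaves this half-ball at height at least $\rho_i/4$ with probability $\gtrsim\rho_{i+1}/\rho_i$. At such exit points $\delta\gtrsim\rho_i$. By Lemma 5.1(i) and (iii),
$$h(\rho_{i+1})\asymp h(3\rho_{i+1})\gtrsim(\rho_{i+1}/\rho_i)(\rho_i/R)^\gamma .$$
Since $\alpha>1$, we can choose $\rho_{i+1}$ so small that $h(\rho_{i+1})\ge\rho_{i+1}^\alpha$.

Neither bound depends on the later radii. So $G_k\ge1$ for infinitely many $k$, and $F_l\ge1$ for infinitely many $l$.

**Step 2: dependence on $a$.** Define recursively
$$P_n(\theta)=1+\theta\sum_{k=1}^nG_kQ_k(\theta),\qquad Q_k(\theta)=\sum_{0\le l<k}F_lP_l(\theta).$$
Let $x=\rho e_d$ with $r_{n+1}<\rho\le r_n$, so that $\delta(x)\asymp r_n$. Lemma 5.1(iii) and (v) give $h(r_k)\asymp\sigma_0/\sigma_k$ for $k\le n$. Hence $b(l,k)\asymp F_lG_k$ for $l<k\le n$.

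If $X$ has generator $\Delta+\Delta^{\alpha/2}$, then $\mu^{-1}X_{\mu^2t}$ has generator $\Delta+a\Delta^{\alpha/2}$ with $a=\mu^{2-\alpha}$. For $\mu\le1$, apply (6.2) to the domain $\mu D$, the point $\mu x$ and the radius $\mu R$. Brownian survival probabilities are unchanged, and each $b(l,k)$ is multiplied by $a$. Therefore
$$C^{-1}P_n(a/C)\le \frac{S^{(a)}(R^2,x)}{S^0(R^2,x)}\le C\,P_n(aC), \tag{7.1}$$
with $C$ independent of $a\in(0,1]$ and of $\rho$.

**Step 3: different parameters give different growth.** Let $0<\theta'<\theta$. By Step 1, $P_n(\theta)$ and $Q_n(\theta)$ increase to infinity. Applying the Stolz–Cesàro theorem twice gives
$$\limsup_n\frac{P_n(\theta')}{P_n(\theta)}\le\frac{\theta'}{\theta}\limsup_n\frac{Q_n(\theta')}{Q_n(\theta)}\le\frac{\theta'}{\theta}\limsup_n\frac{P_n(\theta')}{P_n(\theta)} .$$
The left side is at most $1$, so it must be $0$.

Take $a<C^{-2}$, $\theta'=aC$ and $\theta=1/C$. Then (7.1) gives $S^{(a)}(R^2,\rho e_d)/S^{(1)}(R^2,\rho e_d)\to0$ as $\rho\downarrow0$. Applying (3.1) to each of the two processes extends this to every fixed $t>0$. Theorem 1(b) then gives the statement for the heat kernels. ∎
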